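\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\numberwithin{equation}{section}

\title{A short proof of Lo's theorem on properly coloured paths and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be an edge-coloured graph in which each vertex meets edges of at least $d \ge 2$ colours.
Lo proved that $G$ has a properly coloured path of length~$2d$ or a properly coloured cycle of length at least~$d+1$.
We give a short, self-contained proof of this theorem.
The case analysis of the original proof is replaced by moving one chord along a longest path.
\end{abstract}

\section{Introduction} \label{sec:introduction}

Graphs in this paper are finite and simple, and the length of a path or cycle is its number of edges.
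Let $G$ be a graph with an edge-colouring~$c$.
A subgraph of $G$ is \emph{properly coloured}, abbreviated \emph{p.c.}, if any two of its edges with a common vertex differ in colour.
The \emph{minimum colour degree} $\delta^c(G)$ is the largest $d$ such that every vertex meets edges of at least $d$ colours.

A large minimum colour degree does not by itself force a p.c. cycle.
The graphs with no such cycle were described by Grossman and H\"aggkvist~\cite{GH} for two colours and by Yeo~\cite{Yeo} in general.
Li and Wang~\cite{LW} showed that $\delta^c(G) \ge d \ge 2$ does force a p.c. cycle of length at least $\lceil 2d/3 \rceil+1$ when there is no p.c. path of length~$2d$.
Lo obtained the sharp form of their result.

\begin{thm}[Lo~{\cite[Theorem~1.2]{Lo}}] \label{thm:main}
Let $G$ be an edge-coloured graph with $\delta^c(G) = d \ge 2$.
Then $G$ has a properly coloured path of length~$2d$ or a properly coloured cycle of length at least~$d+1$.
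\end{thm}

Neither length can be increased.
For the cycle, consider $K_{d+1}$ with all edges coloured differently; for the path, see \cite[Example~1.3]{Lo}.
Longer p.c. cycles were later found in large dense graphs by the absorption method~\cite{LoDirac,LoLong}, but we know of no other proof of Theorem~\ref{thm:main}.

The proof in~\cite{Lo} uses P\'osa's rotations~\cite{Posa}.
It assigns a set $S(P)$ to a p.c. path~$P$, maximises $|S(P)|$, and compares $P$ with one of its rotations to obtain a p.c. cycle of length at least~$d$.
Most of the work lies in passing from $d$ to $d+1$.
This is done in an edge-minimal counterexample, by determining the colour neighbourhoods of many vertices and treating a series of cases \cite[Claims 3.3--3.6]{Lo}.
The case $d=2$ is handled separately by Yeo's theorem.

We keep Lo's first step.
The set $S(P)$, the rotation and the count behind Lemma~\ref{lma:shift} below are his \cite[Claim~3.3]{Lo}, and Lemma~\ref{lma:chord} adapts his way of closing cycles \cite[Lemmas 2.1 and~2.2]{Lo}.
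We prove both lemmas in full.
The new ingredient is the passage to $d+1$.
We show that if the rotation does not enlarge $S(P)$, then it creates a chord which further rotations carry towards the start of the path, where it closes a long p.c. cycle.
This works for all $d \ge 2$ at once, and needs neither Yeo's theorem nor edge-minimality.
The other results of~\cite{Lo} are not considered here.

Section~\ref{sec:preliminaries} contains the definitions and the lemma on closing cycles.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:shift}.

\section{Preliminaries} \label{sec:preliminaries}

Write $[a,b]$ for the set of integers $i$ with $a \le i \le b$, and $c(u,v)$ for the colour of the edge~$(u,v)$.

From now on, suppose that $G$ is a counterexample to Theorem~\ref{thm:main}, and let $l$ be the largest number of vertices in a p.c. path.
Thus $l \le 2d$, and every p.c. cycle has at most $d$ vertices.
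A \emph{longest path} is a p.c. path on $l$ vertices with a chosen direction.
When discussing a particular longest path, we name the vertices by their positions and write it as $(1,2,\dots,l)$.

For each vertex~$v$, fix once and for all a set $N^c(v)$ of $d$ neighbours joined to $v$ by edges of distinct colours.
For a longest path $P = (1,2,\dots,l)$, put
\[
B(P) = \{ b \in N^c(l) : c(b,l) \ne c(l-1,l) \}.
\]
This set depends only on the last vertex of $P$ and the colour of its last edge.
We have $|B(P)| \ge d-1$, and $B(P) \subseteq [1,l-2]$ because $P$ cannot be extended.
Hence the position $r(P)$ of the first vertex of $B(P)$ satisfies
\begin{equation} \label{eqn:r}
r(P) \le l-d \le d.
\end{equation}

Borrowing a word from~\cite{DLTV}, we call $b \in B(P)$ a \emph{cusp} of $P$ if $c(b,l) = c(b,b+1)$.
Let
\[
S(P) = \{ b \in B(P) : \text{every vertex of $B(P) \cap [1,b]$ is a cusp of $P$} \}.
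\]
If $b \in B(P)$ is not a cusp, then $(b,b+1,\dots,l,b)$ is a p.c. cycle, so $b > l-d$.
Therefore
\begin{equation} \label{eqn:far}
B(P) \cap [1,l-d] \subseteq S(P).
\end{equation}
In particular, $r(P) \in S(P)$.
The position $s(P)$ of the last vertex of $S(P)$ satisfies
\begin{equation} \label{eqn:s}
s(P) \ge r(P) + |S(P)| - 1.
\end{equation}

With $r = r(P)$, define the \emph{shift} of $P$ to be
\[
P' = (r+1,r+2,\dots,l,r,r-1,\dots,1).
\]
Since $r$ is a cusp, $P'$ is again a longest path.
Its last edge has colour $c(1,2)$; when $r=1$, this holds because $c(1,l) = c(1,2)$.

Finally, a \emph{forward chord} of $P$ is an edge $(i,j)$ of $G$ such that $1 \le i < j < l$ and
\[
c(i,i+1) \ne c(i,j) \ne c(j,j+1).
\]
Its \emph{span} is $j-i$.

\begin{lma} \label{lma:chord}
Let $P = (1,2,\dots,l)$ be a longest path, let $s = s(P)$, and let $(i,j)$ be a forward chord of $P$ with $i \le r(P) < j$.
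Then $j \ge s+3$, and $(i,i+1,\dots,s,l,l-1,\dots,j,i)$ is a properly coloured cycle.
\end{lma}

\begin{proof}
Let $b \in B(P)$ satisfy $b<j$ and $b \le s+1$.
We check that the cycle
\[
C_b = (i,i+1,\dots,b,l,l-1,\dots,j,i)
\]
is p.c.
Its two colours at $l$ differ because $b \in B(P)$.
Those at $j$, and those at $i$ when $b>i$, differ because the chord is forward.
It remains to look at~$b$.
If $b \le s$, then $c(b,l) = c(b,b+1)$, which differs from $c(b-1,b)$ when $b>i$ and from $c(i,j)$ when $b=i$.
If $b = s+1$, then $c(b,l) \ne c(s,l) = c(s,b)$, as $b$ and $s$ are distinct vertices of $N^c(l)$.

If $j \le s+2$, then we may take $b$ to be the last vertex of $B(P)$ before~$j$.
But then $C_b$ contains $B(P) \cup \{l-1,l\}$ and so has at least $d+1$ vertices, a contradiction.
Hence $j \ge s+3$, and $C_s$ is the required cycle.
\end{proof}

\section{Shifts of longest p.c. paths} \label{sec:shift}

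We need one more fact, which says that shifting never decreases $|S(P)|$.

\begin{lma} \label{lma:shift}
Let $P = (1,2,\dots,l)$ be a longest path.
Then $|S(P')| \ge |S(P)|$.
If equality holds and $r(P) \ge 2$, then $l \in B(P')$ and $c(1,l) = c(l-1,l)$.
\end{lma}

We first deduce the theorem and then prove the lemma.
The plan is to find a forward chord that is too long to lie within the first $r(P)$ vertices, but too short for Lemma~\ref{lma:chord} to apply.
Every shift must then bring it closer to the start of the path, which cannot go on forever.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma$ be the maximum of $|S(P)|$ over all longest paths, and let $\mathcal{P}$ be the set of longest paths attaining it.
By Lemma~\ref{lma:shift}, $\mathcal{P}$ is closed under shifts.
Choose $P = (1,2,\dots,l) \in \mathcal{P}$ with $k = r(P)$ as large as possible.

If $k=1$, then $P' = (2,\dots,l,1)$ ends with an edge of colour $c(1,2)$, so $2 \notin B(P')$ and $r(P') > k$, a contradiction.
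Hence $k \ge 2$, and Lemma~\ref{lma:shift} gives
\begin{equation} \label{eqn:ends}
l \in B(P') \quad \text{and} \quad c(1,2) \ne c(1,l) = c(l-1,l).
\end{equation}

\begin{clm} \label{clm:k}
$k \le \sigma+1$.
\end{clm}

\begin{proof}[Proof of claim]
By~\eqref{eqn:ends}, $P^* = (l-1,l-2,\dots,1,l)$ is a longest path and $B(P^*) = B(P) \subseteq [k,l-2]$.
Since $k \le d$ by~\eqref{eqn:r}, at most $d-k$ vertices of this set lie in $[k,d-1]$.
So at least $k-1$ of them lie in $[d,l-1]$, that is, among the first $l-d$ vertices of~$P^*$.
Applying \eqref{eqn:far} to $P^*$ gives $k-1 \le |S(P^*)| \le \sigma$.
\end{proof}

\begin{clm} \label{clm:chord}
Some path in $\mathcal{P}$ has a forward chord of span~$k$.
\end{clm}

\begin{proof}[Proof of claim]
We have $c(l,1) = c(l-1,l) \ne c(l,k)$, so the vertex $l \in B(P')$ is not a cusp of $P' = (k+1,\dots,l,k,\dots,1)$.
The first vertex $t$ of $B(P')$ along $P'$ is a cusp, so it precedes~$l$.
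The shift of $P'$ is therefore
\[
(t+1,\dots,l,\ k,k-1,\dots,1,\ t,t-1,\dots,k+1) \in \mathcal{P}.
\]
As $l$ and $t$ are distinct vertices of $N^c(1)$, we have $c(l,k) \ne c(l,1) \ne c(1,t)$.
Thus $(l,1)$ is a forward chord of this path, and its span is~$k$.
\end{proof}

Among all paths in $\mathcal{P}$ and their forward chords of span~$k$, choose a path $Q$ and a chord that starts as early as possible.
Rename the vertices so that $Q = (1,2,\dots,l)$ and the chord is $(i,i+k)$.
If $r(Q) < i$, then the same edge is a forward chord of span $k$ of $Q' \in \mathcal{P}$, and it starts at position $i - r(Q)$, contrary to our choice.
Together with the maximality of~$k$, this gives $i \le r(Q) \le k < i+k$.
Now Lemma~\ref{lma:chord}, \eqref{eqn:s} and Claim~\ref{clm:k} yield
\[
i+k \ \ge\ s(Q)+3 \ \ge\ r(Q)+\sigma+2 \ \ge\ i+k+1,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma:shift}]
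Write $r = r(P)$, $s = s(P)$ and $A = B(P')$.
Both $P'$ and the reverse path $\overline{P} = (l,l-1,\dots,1)$ end at $1$ with an edge of colour $c(1,2)$, so $A = B(\overline{P})$.
Let $a = \max A$.
By \eqref{eqn:r} and \eqref{eqn:far} applied to~$\overline{P}$,
\begin{equation} \label{eqn:a}
a \ge d+1 \quad \text{and} \quad c(1,a) = c(a-1,a).
\end{equation}
In particular $a>r$, as $r \le d$.
The edge following $a$ on $P'$ is $(a,a+1)$, or $(l,r)$ if $a=l$, and in either case its colour differs from $c(a-1,a)$.
So $a$ is not a cusp of~$P'$.
Let $w$ be the first vertex of $A$ along $P'$ that is not a cusp of~$P'$.
Then $r < w \le l$ and $S(P') = A \cap [r+1,w-1]$.

We claim that $w>s$ and that
\[
C = (1,2,\dots,s,l,l-1,\dots,w,1)
\]
is a p.c. cycle.
If $w<l$, then $(1,w)$ is a forward chord of $P$ and Lemma~\ref{lma:chord} applies.
If $w=l$, then $a=l$ and
\[
c(1,2) \ne c(1,l) = c(l-1,l) \ne c(s,l) = c(s,s+1),
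\]
so $2 \le s \le l-2$ and $C = (1,\dots,s,l,1)$ is again p.c.
Hence $C$ has at most $d$ vertices.

The final segment $T = (w,\dots,l,r,\dots,1)$ of $P'$ has $s-r$ fewer vertices than~$C$.
By~\eqref{eqn:s}, it has at most $d+1-|S(P)|$ vertices.
Its last two vertices are not in~$A$, so
\[
|S(P')| = |A \setminus V(T)| \ge (d-1) - (|V(T)|-2) \ge |S(P)|.
\]
If equality holds, then $A$ contains every vertex of $T$ other than the last two.
When $r \ge 2$ this includes~$l$, so $a=l$ and \eqref{eqn:a} gives $c(1,l) = c(l-1,l)$.
\end{proof}

\end{document}
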